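\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hs}{\mathcal{H}^s_0}

\title[Second fractional eigenfunctions of annuli]{Second fractional eigenfunctions of annuli are never radial: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Djitte and Jarohs proved that the second Dirichlet eigenfunctions of the fractional Laplacian in a sufficiently thin annulus are nonradial, and expected the same for every annulus. We prove this for all annuli and balls in less than a page, using Newton's shell theorem and Plancherel's identity. The argument extends to increasing radial Fourier multipliers. We also deduce, for every size of the hole, that the concentric annulus maximizes the second eigenvalue among eccentric annuli.
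\end{abstract}

\maketitle

\section{Introduction}

Let $0<s<1$ and let $\Omega\subset\R^N$ be a bounded open set with smooth boundary. Functions are real-valued, $\|\cdot\|$ is the norm of $L^2(\R^N)$, and $\hat u$ is the unitary Fourier transform of $u$. The quadratic form of $(-\Delta)^s$ is
\[
\E(u)=\frac{c_{N,s}}2\iint_{\R^N\times\R^N}\frac{(u(x)-u(y))^2}{|x-y|^{N+2s}}\,dx\,dy
=\int_{\R^N}|\xi|^{2s}|\hat u(\xi)|^2\,d\xi,
\]
where $c_{N,s}>0$ is the usual constant \cite[Proposition 3.4]{DPV}. We write $\E(u,v)$ for the associated bilinear form. The completion of $C_c^\infty(\Omega)$ for this form is
\[
\Hs(\Omega)=\{u\in H^s(\R^N): u=0\text{ a.e.\ outside }\Omega\};
\]
see \cite[Theorem 1.4.2.2]{Gr}. A nonzero $u\in\Hs(\Omega)$ is an eigenfunction with eigenvalue $\lambda$ if $\E(u,v)=\lambda\int uv$ for all $v\in\Hs(\Omega)$.

We use the following basic facts (see \cite[Proposition 9]{SV} and \cite[Theorem 2.8]{BP}). The eigenvalues form a sequence $0<\lambda_1<\lambda_2\le\cdots$. There is a unique first eigenfunction $\phi_1\ge0$ with $\|\phi_1\|=1$, and
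\begin{equation}\label{rayleigh}
\E(v)\ge\lambda_2\|v\|^2\qquad\text{for all }v\in\Hs(\Omega)\text{ with }\int v\phi_1=0.
\end{equation}
By uniqueness, $\phi_1$ is invariant under every isometry that preserves $\Omega$.

\begin{theorem}\label{main}
Let $N\ge1$ and $0<s<1$. Let $\Omega$ be an annulus $\{a<|x|<b\}$ with $0<a<b$, or a ball $\{|x|<b\}$. Then no eigenfunction with eigenvalue $\lambda_2(\Omega)$ is radial.
\end{theorem}

For $N=1$, ``radial'' means ``even''.

\subsection*{Previous results}
Djitte and Jarohs \cite[Theorem 1.1]{DJ} proved Theorem~\ref{main} for the annuli $\{R<|x|<R+1\}$ with $R\ge R_0$, where $R_0$ is not explicit. They stated that they expect it for all annuli. Their proof passes to a one-dimensional limit as $R\to\infty$, uses uniform boundary regularity to find the signs of the fractional normal derivatives, and ends with a Morse index estimate. For the Laplacian in annuli, see Li \cite{Li}.

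For balls, the statement was a conjecture of Ba\~nuelos and Kulczycki. After partial results, including \cite{BK,DKK}, it was proved by Fall, Feulefack, Temgoua and Weth \cite{FFTW} through the Morse index, and by Benedikt, Bobkov, Dhara and Girg \cite{BBDG} through polarization. Both proofs use boundary regularity and the fractional Pohozaev identity.

The simplest earlier approach known to us is that of Kwa\'snicki and Wszo{\l}a \cite[Corollary 1.4]{KW}. Building on work of DeBlassie, Chen and Song, and Nazarov, they bracket the fractional eigenvalues in each symmetry class between powers of the Neumann and Dirichlet eigenvalues of the Laplacian. They then use the fact that the second radial Neumann eigenvalue equals the first antisymmetric Dirichlet eigenvalue. Their symmetry result is stated for balls, but the method should adapt to annuli. The bracketing rests on operator monotonicity for unbounded operators (or on the Caffarelli--Silvestre extension), and strictness requires a separate analysis of equality.

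\subsection*{What is new}
The main contribution is the proof of Theorem~\ref{main}, which is contained entirely in Section~\ref{sec:proof}. It is a direct test-function argument. It needs no limit, regularity theory for eigenfunctions, maximum principle, extension, operator monotonicity or comparison eigenvalue problem, and strictness is automatic. Theorem~\ref{main} contains \cite[Theorem 1.1]{DJ} and removes the restriction on $R$. To our knowledge, the result for all annuli has not been stated as a theorem before.

The idea is that if $f$ is radial and has integral zero, then the derivatives of its Newtonian potential are odd, vanish outside $\Omega$, and have a smaller Rayleigh quotient than $f$. The ingredients are classical. Testing a second eigenvalue with partial derivatives goes back to Payne's inequality for the buckling problem \cite{Pa}, and our last step is the usual proof of Chebyshev's integral inequality.

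Sections~\ref{sec:symbols} and~\ref{sec:cons} are complements. The first extends the argument to other operators and to higher eigenvalues. The second gives a short proof of the maximization result \cite[Theorem 1.3]{DJ}, now without its nonradiality hypothesis.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $\Omega$ be as in Theorem~\ref{main}, and let $\Phi$ be the standard radial fundamental solution of the ordinary Laplacian, $-\Delta\Phi=\delta_0$. The following lemma is Newton's shell theorem.

\begin{lemma}\label{newton}
Let $f\in L^2(\R^N)$ be radial, with $f=0$ outside $\Omega$ and $\int f=0$. Then $w=\Phi*f$ is a radial function in $H^2(\R^N)$, $|\xi|^2\hat w=\hat f$, and $\nabla w=0$ a.e.\ outside $\Omega$.
\end{lemma}

\begin{proof}
The function $w$ is radial and locally integrable, and $-\Delta w=f$ in distributions. In the hole $\{|x|<a\}$, if there is one, $w$ is radial and harmonic, hence constant by the mean value property. If $|x|>b$, then $y\mapsto\Phi(x-y)$ is harmonic for $|y|<|x|$, so its mean over each sphere $\{|y|=r\}$ with $r\le b$ is $\Phi(x)$. Since $f$ is radial, this gives $w(x)=\Phi(x)\int f=0$. In particular $w\in L^1(\R^N)$. Thus $\hat w$ is bounded and $|\xi|^2\hat w=\hat f\in L^2$, so $w\in H^2(\R^N)$.
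\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\lambda_2=k^{2s}$ with $k>0$, and suppose that $u$ is a radial eigenfunction for $\lambda_2$. The span of $\phi_1$ and $u$ is two-dimensional and consists of radial functions. Choose $f\ne0$ in it with $\int f=0$, and let $w$ be as in Lemma~\ref{newton}.

Since $\phi_1$ and $u$ are orthogonal eigenfunctions with eigenvalues at most $\lambda_2$, we have $\E(f)\le\lambda_2\|f\|^2$. That is,
\begin{equation}\label{one}
\int_{\R^N}\bigl(|\xi|^{2s}-k^{2s}\bigr)\,|\xi|^4\,|\hat w|^2\,d\xi\le0.
\end{equation}

Each derivative $\partial_jw$ lies in $H^1(\R^N)\subset H^s(\R^N)$ and vanishes outside $\Omega$, so it belongs to $\Hs(\Omega)$. It is odd, hence orthogonal to $\phi_1$. Applying \eqref{rayleigh} to $\partial_jw$ and summing over $j$ gives
\begin{equation}\label{two}
\int_{\R^N}\bigl(|\xi|^{2s}-k^{2s}\bigr)\,|\xi|^2\,|\hat w|^2\,d\xi\ge0.
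\end{equation}

Both integrals converge absolutely, because $f$ and $\partial_jw$ lie in $H^s(\R^N)$. Subtracting $k^2$ times \eqref{two} from \eqref{one}, we get
\[
\int_{\R^N}\bigl(|\xi|^{2s}-k^{2s}\bigr)\bigl(|\xi|^2-k^2\bigr)\,|\xi|^2\,|\hat w|^2\,d\xi\le0.
\]
The factor in front of $|\hat w|^2$ is positive unless $|\xi|\in\{0,k\}$. Hence $\hat w=0$ a.e., and so $f=0$, a contradiction.
\end{proof}

\section{Other operators and higher eigenvalues}\label{sec:symbols}

Let $\Omega$ be a ball or an annulus as above. Let $m:[0,\infty)\to[0,\infty)$ be strictly increasing, unbounded, and of at most polynomial growth. Put
\[
\E_m(u)=\int_{\R^N} m(|\xi|)|\hat u|^2\,d\xi,\qquad
X=\{u\in L^2(\R^N): u=0\text{ outside }\Omega,\ \E_m(u)<\infty\}.
\]
This form is closed, and $X$ contains $C_c^\infty(\Omega)$. Functions in a bounded subset of $X$ have uniformly small Fourier tails, so $X$ embeds compactly in $L^2$ by the Kolmogorov--Riesz criterion. Let $\rho_1\le\rho_2\le\cdots$ be the eigenvalues of the form on the radial functions in $X$. Let $\nu_1\le\nu_2\le\cdots$ be its eigenvalues on the subspace $X_1\subset X$ of functions of the form $x_1g(|x|)$.

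\begin{theorem}\label{general}
For every $n\ge1$ we have $\nu_n<\rho_{n+1}$.
\end{theorem}

\begin{proof}
Put $\rho=\rho_{n+1}$ and $k=\inf\{t\ge0:m(t)\ge\rho\}$. Then $(m(t)-\rho)(t^2-k^2)>0$ for $t\ne k$. The span of the first $n+1$ radial eigenfunctions contains an $n$-dimensional space $W$ of functions with integral zero.

For $0\ne f\in W$, let $w=\Phi*f$ and $v=\partial_1w$. Lemma~\ref{newton} shows that $v\in X_1$, since $|\hat v|\le|\hat f|$ for $|\xi|\ge1$. As $\hat w$ is radial and nonzero,
\begin{align*}
Nk^2\bigl(\E_m(v)-\rho\|v\|^2\bigr)
&=k^2\int\bigl(m(|\xi|)-\rho\bigr)|\xi|^2|\hat w|^2\,d\xi\\
&<\int\bigl(m(|\xi|)-\rho\bigr)|\xi|^4|\hat w|^2\,d\xi
=\E_m(f)-\rho\|f\|^2\le0.
\end{align*}
Thus $\E_m(v)<\rho\|v\|^2$. In particular, the linear map $f\mapsto v$ is injective on $W$. The min--max principle, applied to its $n$-dimensional image, gives $\nu_n<\rho$.
\end{proof}

The method of \cite{KW} treats the symbols $m(t)=\psi(t^2)$ with $\psi$ a complete Bernstein function, bounded or not. Theorem~\ref{general} needs no such structure. For example, it covers $(-\Delta)^s$ for every $s>0$.

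\section{The second eigenspace and eccentric annuli}\label{sec:cons}

We return to $(-\Delta)^s$ with $0<s<1$.

\begin{theorem}\label{cons}
Let $N\ge2$.
\begin{enumerate}
\item[(a)] For a ball or an annulus centred at the origin, the eigenspace of $\lambda_2$ has dimension $N$, and all its elements satisfy $u(-x)=-u(x)$.
\item[(b)] Let $0<\tau<1$ and $\Omega_z=B_1(0)\setminus\overline{B_\tau(z)}$. Then $\lambda_2(\Omega_z)<\lambda_2(\Omega_0)$ whenever $0<|z|<1-\tau$.
\end{enumerate}
\end{theorem}

For balls, (a) is known \cite{FFTW,BBDG}. For annuli, both parts are derived in \cite[Section 6]{DJ} under the hypothesis that no second eigenfunction is radial, part (b) by means of shape derivatives. We use polarization instead, as Anoop and Ashok Kumar \cite{AA} did for first eigenvalues of local problems. The next lemma is a known type of reflection inequality; for two hyperplanes the idea comes from \cite{DJ2}.

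Let $G$ be the group generated by the reflection in one hyperplane, or by the reflections in two perpendicular hyperplanes. Let $Q$ be one of the open half-spaces, respectively quadrants, that they bound. For $\gamma\in G$, put $\varepsilon(\gamma)=1$ if $\gamma$ preserves orientation and $\varepsilon(\gamma)=-1$ otherwise. Call $h$ \emph{$G$-odd} if $h\circ\gamma=\varepsilon(\gamma)h$ for all $\gamma\in G$. For such $h$, let $h^*$ be the $G$-odd function equal to $|h|$ on $Q$.

Put $J(t)=t^{-(N+2s)/2}$. For distinct $x,y\in Q$ we have
\begin{equation}\label{kernel}
K(x,y):=\sum_{\gamma\in G}\varepsilon(\gamma)J(|x-\gamma y|^2)>0.
\end{equation}
Indeed, with $d=|x-y|^2$ and suitable $\alpha,\beta>0$, the sum equals
\[
J(d)-J(d+\alpha)\qquad\text{or}\qquad J(d)-J(d+\alpha)-J(d+\beta)+J(d+\alpha+\beta),
\]
and $J$ is strictly decreasing and strictly convex.

\begin{lemma}\label{reflect}
If $h\in H^s(\R^N)$ is $G$-odd, then $\E(h^*)\le\E(h)$, with equality only if $h^*=\pm h$.
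\end{lemma}

\begin{proof}
Splitting $\R^N$ into the sets $\gamma Q$ gives
\[
\E(h)=\frac{c_{N,s}|G|}{2}\iint_{Q\times Q}\sum_{\gamma\in G}\bigl(h(x)-\varepsilon(\gamma)h(y)\bigr)^2J(|x-\gamma y|^2)\,dx\,dy.
\]
Replacing $h$ by $h^*$ lowers the integrand by $2\bigl(|h(x)h(y)|-h(x)h(y)\bigr)K(x,y)\ge0$. By \eqref{kernel}, this vanishes a.e.\ only if $h$ does not change sign in $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cons}]
(a) Let $E$ be the eigenspace of $\lambda_2$. For a unit vector $e$, let $\sigma_e$ be the reflection in $e^\perp$. Suppose that $v\in E$ is odd under $\sigma_e$. Then $v^*$ is orthogonal to $\phi_1$, so \eqref{rayleigh} and Lemma~\ref{reflect} give
\[
\lambda_2\|v\|^2\le\E(v^*)\le\E(v)=\lambda_2\|v\|^2.
\]
Hence $v$ does not change sign in $\{e\cdot x>0\}$.

Define $T:E\to\R^N$ by $Tu=\int x\,u(x)\,dx$, and suppose that $Tu=0$. For each $e$, the function $v=u-u\circ\sigma_e\in E$ is odd under $\sigma_e$, and $\int(e\cdot x)v\,dx=2e\cdot Tu=0$. The integrand does not change sign, so $v=0$. Since reflections generate $O(N)$, the function $u$ is radial, and $u=0$ by Theorem~\ref{main}.

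Thus $T$ is injective. Its range is a nonzero $O(N)$-invariant subspace, so it is all of $\R^N$. Finally, $T$ annihilates the even part of any $u\in E$, so this even part is zero.

\smallskip
(b) We may assume that $z=te_1$ with $t>0$. Apply (a) to $\Omega_0$, and put $v=T^{-1}e_N$ and $H=\{x_N>0\}$. Since $T(v+v\circ\sigma_{e_N})=0$, the function $v$ is odd in $x_N$. It does not change sign in $H$ and $\int x_Nv\,dx=1$, so $v\ge0$ in $H$.

Moreover, $v$ does not vanish identically on any nonempty open subset of $\Omega_0$. Otherwise, by oddness, it would vanish on a ball $D\subset\Omega_0\cap H$. Testing the equation with a nonzero $\eta\in C_c^\infty(D)$, $\eta\ge0$, would give
\[
0=\E(v,\eta)=-c_{N,s}\int_D\int_H\eta(x)v(y)K(x,y)\,dy\,dx<0,
\]
where $K$ is the kernel \eqref{kernel} for the half-space $H$.

Now let $\sigma$ be the reflection in $\{x_1=t/2\}$, so that $|\sigma x|=|x-z|$. Let $G$ be generated by $\sigma$ and $\sigma_{e_N}$, with $Q=H\cap\{x_1<t/2\}$. Put
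\[
g=\tfrac12(v+v\circ\sigma),\qquad h=\tfrac12(v-v\circ\sigma),\qquad \tilde v=g+h^*;
\]
note that $h$ is $G$-odd. Functions even under $\sigma$ are orthogonal to functions odd under $\sigma$, both in $L^2$ and for $\E$. Hence $\|\tilde v\|=\|v\|$, and Lemma~\ref{reflect} gives
\begin{equation}\label{polar}
\E(\tilde v)\le\E(v),\quad\text{with equality only if $\tilde v=v$ or $\tilde v=v\circ\sigma$.}
\end{equation}

The function $\tilde v$ is odd in $x_N$. In $H$ it equals $\max\{v,v\circ\sigma\}$ for $x_1<t/2$, and $\min\{v,v\circ\sigma\}$ for $x_1>t/2$. Let $x\in H\setminus\Omega_z$, so that $|x|\ge1$ or $|\sigma x|\le\tau$. Then at least one of the nonnegative numbers $v(x)$ and $v(\sigma x)$ is zero. If $x_1<t/2$, then $|x|<|\sigma x|$, so both are zero. Therefore $\tilde v=0$ a.e.\ outside $\Omega_z$, that is, $\tilde v\in\Hs(\Omega_z)$.

If $\tilde v=v$, then $v$ vanishes on $\Omega_0\cap B_\tau(z)$. If $\tilde v=v\circ\sigma$, then $v$ vanishes on $\Omega_0\setminus\overline{B_1(z)}$. Both sets are open and nonempty, so the inequality in \eqref{polar} is strict. Finally, the first eigenfunction of $\Omega_z$ is even in $x_N$, hence orthogonal to $\tilde v$. By \eqref{rayleigh},
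\[
\lambda_2(\Omega_z)\|v\|^2\le\E(\tilde v)<\E(v)=\lambda_2(\Omega_0)\|v\|^2.\qedhere
\]
\end{proof}

\end{document}
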